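\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Log}{\ensuremath{\mathsf{LOGSPACE}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}{\overline}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title{Logspace Word and Conjugacy Problems\\ beyond Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely generated linear groups have word problem in \Log, by the theorems of Lipton, Zalcstein and Simon. Amalgamated products and HNN extensions of linear groups need not be linear, or even residually finite.

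We show that the \Log\ bound nevertheless survives these constructions. It holds for every group with polynomial Dehn function that is built from linear groups by any finite number of amalgamated products and HNN extensions over finitely generated virtually nilpotent subgroups. These groups even have one-pass randomized algorithms using $O(\log n)$ bits. In particular, there are non-linear hyperbolic groups with word problem in \Log, and there are non-residually finite groups with logspace distinguishers. The latter answers a question of Lohrey, L\"uck, Thumm and Xochitemol. The main tool is a logspace reduction from a graph of groups to the free product of its vertex groups.

We also show that every graph of torsion-free linear hyperbolic groups with infinite cyclic edge groups has word and conjugacy problem in \Log. Wei\ss\ proved this for infinite cyclic vertex groups.

\paragraph{Keywords:} word problem, conjugacy problem, graph of groups, hyperbolic group, sofic group, Logspace
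\end{abstract}

\section{Introduction}

A group is \emph{linear} if it embeds into $\GL_d(K)$ for some field $K$. Linearity is easily destroyed by amalgamated products and HNN extensions, even over cyclic subgroups. The Baumslag-Solitar group $\langle a,y\mid ya^2y^{-1}=a^3\rangle$ is the classical example. Wise \cite{Wise96} obtained an automatic group that is not residually finite from $\mathbb Z^2$ by two such HNN extensions. Canary, Stover and Tsouvkas \cite{CST} obtained torsion-free hyperbolic groups that are not linear by gluing rank one lattices along cyclic subgroups.

The \emph{word problem} of a finitely generated group asks whether a given word represents the identity. The \emph{conjugacy problem} asks whether two given words represent conjugate elements. Lipton and Zalcstein \cite{LZ} and Simon \cite{Simon} showed that linear groups have word problem in \Log. For groups arising in geometry, a faithful representation has remained the main route to this bound. A recent instance is the linearity of all 3-manifold groups \cite{Wise26,WuYe}.

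Much less is known in the absence of a representation. The \Log\ bound passes to free products and graph products \cite{Waack,DK}. Wei\ss\ \cite{Weiss} put the word and conjugacy problems of generalized Baumslag-Solitar groups (GBS groups) in \Log; these are the fundamental groups of finite graphs of infinite cyclic groups. His algorithm uses an explicit formula that predicts the value of a factor before the factor is known to reduce. No such formula is available for general vertex groups. For HNN extensions of hyperbolic groups over cyclic subgroups, Lohrey \cite{Lohrey21} gave a polynomial time algorithm and asked for an $\mathsf{NC}$ algorithm. For hyperbolic groups themselves, Cai's $\mathsf{NC}^2$ bound \cite{Cai} was improved to $\mathsf{LOGCFL}$ in \cite{Lohrey05}, and membership in \Log\ is listed as an open problem in \cite{LLTX}.

Let $\cC$ be the smallest class of groups that contains all finitely generated linear groups and is closed under
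\begin{itemize}
\item finitely generated subgroups, finite extensions and finite direct products, and
\item fundamental groups of finite graphs of groups whose edge groups are finitely generated and virtually nilpotent.
\end{itemize}
Our main result is the following.

\begin{maintheorem}\label{A}
Let $G\in\cC$ be finitely presented with polynomial Dehn function. Then the word problem of $G$ is in \Log. Moreover, a randomized algorithm solves it for words of length at most $n$ in one pass, with $O(\log n)$ bits of memory and error probability at most $1/n$.
\end{maintheorem}

Only the final group needs a polynomial Dehn function; nothing is assumed about the intermediate stages of its construction. So Theorem~\ref{A} applies to every hyperbolic, automatic or CAT(0) group in $\cC$. In particular it applies to the examples of \cite{CST} just mentioned. We know of no non-linear hyperbolic group for which a \Log\ bound had been established before. Applied to the group of \cite{Wise96}, the proof gives a group that is not residually finite and has a randomized distinguisher with $O(\log n)$ space. The existence of such a group is asked in \cite[Chapter~8]{LLTX}.

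For a single splitting, we can allow more general vertex groups and count only the relations that come from edges. The precise definition of the relative Dehn function is in Section~\ref{sec:gog}.

\begin{maintheorem}\label{B}
Let $\cG$ be a finite graph of finitely generated groups with finitely generated virtually nilpotent edge groups. Assume that each vertex group has word problem in \Log\ and has a linear representation that is injective on the adjacent edge groups. If the relative Dehn function of $\cG$ is polynomial, then the word problem of $\pi_1(\cG)$ is in \Log. This is the case if the edge groups are polynomially distorted in $\pi_1(\cG)$.
\end{maintheorem}

For instance, Theorem~\ref{B} covers the irreducible graph manifolds of Frigerio, Lafont and Sisto in all dimensions, since their walls are undistorted \cite{FLS}. Combining it with the results of \cite{Weiss}, we remove every hypothesis on distortion for the following class, and we also solve conjugacy.

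\begin{maintheorem}\label{C}\
\begin{enumerate}
\item Let $G$ be the fundamental group of a finite graph of torsion-free linear hyperbolic groups with infinite cyclic edge groups. Then the word problem and the conjugacy problem of $G$ are in \Log.
\item Every torsion-free hyperbolic group in $\cC$ has conjugacy problem in \Log.
\end{enumerate}
\end{maintheorem}

The idea is as follows. For every $t$ in the edge group, an edge letter $y$ may be replaced by $t^{-1}yt$, with the two copies of $t$ written in the two adjacent vertex groups. We construct an automaton of polynomial size that chooses $t$ at each edge letter. For most initial states, its choices turn a trivial word of small area into a word that is already trivial in the \emph{free product} of the vertex groups and the edge letters. The automaton reads $t$ off a tiling of finite approximations of the vertex groups by F\o lner sets of the edge groups.

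This builds on the proofs that soficity is preserved by amalgamation over amenable subgroups, due to Collins and Dykema \cite{CD}, Elek and Szab\'o \cite{ES} and P\u aunescu \cite{Paunescu}. Cutting along an amenable subgroup to obtain a free product is also familiar from Gaboriau's work on cost \cite{Gaboriau}, and the size of sofic approximations was studied by Cornulier \cite{Cornulier}. What we add is a construction of polynomial size that can be evaluated in logarithmic space, and its use as a reduction.

We do not settle the question for all hyperbolic groups. The groups in $\cC$ are sofic, and there are hyperbolic groups that are not \cite{ST}.

Section~\ref{sec:pre} collects notation and facts on nilpotent groups and graphs of groups. Section~\ref{sec:wp} proves Theorems~\ref{A} and~\ref{B} and treats the word problem in Theorem~\ref{C}. Conjugacy is the subject of Section~\ref{sec:cp}.

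\section{Preliminaries}\label{sec:pre}

\paragraph{Words and groups.}
Generating alphabets are finite and carry a fixed-point-free involution $s\mapsto\ov s$ representing inversion. The formal inverse of a word $w$ is $\ov w$. Substitutions of words for letters always respect the involution. We write $|w|$ for the length of a word and $|g|$ for the word length of a group element. The Dehn function of a finite presentation bounds the number of conjugates of relators and their inverses needed to express a trivial word of length at most $n$ in the free group. The free group of rank two is $F_2$.

\paragraph{Complexity.}
All groups are fixed and are not part of the input. Probabilities refer to the uniform distribution, and $\poly(n)$ stands for $n^{O(1)}$. We use that logspace computable functions are closed under composition. We also use that a free product of finitely many groups with word problem in \Log\ has word problem in \Log\ \cite{Waack,DK}.

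\paragraph{Virtually nilpotent groups.}
Let $C$ be finitely generated and virtually nilpotent, with generating alphabet $\Sigma_C$. Then $C$ is linear, and it is finitely presented with polynomial Dehn function \cite{GHR}. Choose a torsion-free nilpotent normal subgroup $A$ of finite index, a Mal'cev basis $a_1,\dots,a_h$ of $A$, and a transversal for $A$ containing $1$. Each element has a unique \emph{normal form}
\[
a_1^{e_1}\cdots a_h^{e_h}\rho
\]
with $\rho$ in the transversal. We call the $e_i$ its coordinates. Products and inverses are given by polynomials in the coordinates \cite{Hall}. For $g,g'\in A$, the $i$-th coordinate of $gg'$ has the form
\begin{equation}\label{hall}
g_i+g_i'+f_i(g_1,\dots,g_{i-1},g'_1,\dots,g'_{i-1}).
\end{equation}
So we can compute in space $O(\log n)$ with elements whose coordinates are $\poly(n)$, and their normal forms are words of length $\poly(n)$.

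\begin{lemma}\label{lem:tile}
For each $R\ge2$ there are sets $T_R,\Lambda_R\subseteq C$ with the following properties.
\begin{enumerate}
\item The elements of $T_R$ have coordinates $\poly(R)$.
\item For all $c\in C$, at most $|c|\,|T_R|/R$ elements $t\in T_R$ satisfy $tc\notin T_R$.
\item Every $c\in C$ is uniquely of the form $\lambda t$ with $\lambda\in\Lambda_R$ and $t\in T_R$. We write $t=c\bmod T_R$.
\end{enumerate}
In space $O(\log R)$, one can enumerate $T_R$ and compute $c\bmod T_R$ for $c$ with coordinates $\poly(R)$.
\end{lemma}

\begin{proof}
Let $T_R$ consist of the normal forms with $0\le e_i<R_i$ for all $i$ and arbitrary $\rho$. We choose the $R_i$ in turn. Multiplying $g\rho$ on the right by a letter of $\Sigma_C$ multiplies $g$ by an element of a fixed finite subset of $A$. By \eqref{hall}, this changes $e_i$ by an amount that depends only on $\rho$, the letter and $e_1,\dots,e_{i-1}$. That amount is polynomial in $R_1,\dots,R_{i-1}$. Take for $R_i$ a fixed power of $R$ that is at least $hR$ times this bound. Then the $i$-th coordinate leaves its range for at most a fraction $1/(hR)$ of $T_R$. This proves (2) for letters, and the general case follows by telescoping.

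Let $\Lambda_R$ consist of the $\lambda\in A$ with $R_i\mid\lambda_i$ for all $i$. By \eqref{hall}, the equation $c=\lambda t$ determines $\lambda_i$ and $t_i$ from the earlier coordinates by division with remainder.
\end{proof}

\subsection{Graphs of Groups}\label{sec:gog}

We use the conventions of \cite{Serre,Weiss}. Let $\cG$ be a graph of groups over a finite connected graph $Y$. Each vertex group $G_a$ has a generating alphabet $\Sigma_a$. An edge $y$ runs from $\iota(y)$ to $\tau(y)$, and its reverse is $\ov y$. The edge group $G_y=G_{\ov y}$ embeds into $G_{\iota(y)}$. Throughout, edge groups are finitely generated and virtually nilpotent. For $c\in G_y$, let $c^y$ be the word over $\Sigma_{\iota(y)}$ obtained from the normal form of $c$ by a fixed substitution realizing this embedding. In particular, $1^y$ is empty.

Choose one \emph{positive} edge in each pair $\{y,\ov y\}$. Let $\Delta$ be the disjoint union of the $\Sigma_a$ and the set of edges. It generates
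\[
P=\Big(\mathop{\ast}_a G_a\Big)\ast(\text{free group on the positive edges}).
\]
A \emph{vertex relator} is a word over some $\Sigma_a$ that is trivial in $G_a$. The \emph{edge relators} are the finitely many words
\[
s^y\,y\;\ov{y\,s^{\ov y}}\qquad(y\text{ positive},\ s\in\Sigma_{G_y}).
\]
The quotient of $P$ by the edge relators is $F(\cG)$. It is a multiple HNN extension of $\ast_aG_a$, and the fundamental group $\pi_1(\cG)$ is a retract of it. The retraction kills the edges of a spanning tree. Hence the word and conjugacy problems of $\pi_1(\cG)$ reduce to those of $F(\cG)$.

The \emph{edge area} of a word $w$ that is trivial in $F(\cG)$ is the least $k$ such that $w$ equals in $P$ a product of $k$ conjugates of edge relators and their inverses. The \emph{relative Dehn function} of $\cG$ maps $n$ to the maximal edge area of a trivial word of length at most $n$.

\begin{lemma}\label{lem:dist}
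If the edge groups are polynomially distorted in $\pi_1(\cG)$, then the relative Dehn function of $\cG$ is polynomial.
\end{lemma}

\begin{proof}
By Britton's Lemma, a trivial word $w$ of length $n$ is reduced to a word without edges in at most $n/2$ steps. Each step replaces a factor $y\,g\,\ov y$, where $g=c^{\ov y}$ in $\ast_aG_a$, by $c^y$, and it costs $|c|$ edge relators. Here $c^y$ equals a factor of the original word $w$ in $F(\cG)$. Applying the retraction to $\pi_1(\cG)$ gives $|c|=\poly(n)$.
\end{proof}

For the word problem, we may assume that $Y$ has no loops. Indeed, subdivide a loop $y$ by a new vertex carrying the linear group $G_y$. The substitution $y\mapsto y_1y_2$ embeds $F(\cG)$ into the new group and at most doubles edge areas.

\section{The Word Problem}\label{sec:wp}

A \emph{family of machines} over an alphabet $\Sigma$ consists of the following data for each $N\ge2$:
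\begin{itemize}
\item a non-empty set $X_N$ of \emph{states}, which are binary strings of length $O(\log N)$;
\item for each $s\in\Sigma$ a permutation $x\mapsto x\cdot s$ of $X_N$, where $\ov s$ acts as the inverse of $s$.
\end{itemize}
Membership in $X_N$ and the map $(N,x,s)\mapsto x\cdot s$ must be computable in space $O(\log N)$. Put
\[
\mu_N(w)=\Pr_{x\in X_N}[x\cdot w\ne x].
\]
Since letters act by permutations, $\mu_N$ is a function on the free group that is subadditive and invariant under conjugation and inversion.

\begin{definition}\label{def:sofic}
A group $G$ generated by $\Sigma$ is \emph{logspace sofic} if there is a family of machines over $\Sigma$ such that:
\begin{itemize}
\item[(S1)] if $w\ne1$ in $G$ and $|w|\le N$, then $\mu_N(w)\ge1-1/N$;
\item[(S2)] if $w=1$ in $G$, then there is a constant $D(w)$ with $\mu_N(w)\le D(w)/N$ for all $N$.
\end{itemize}
The family is \emph{exact} if we can take $D(w)=0$ for all trivial $w$.
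\end{definition}

We always take $D(w)$ minimal. Then $D$ is subadditive and invariant under conjugation and inversion. So it suffices to check (S2) on a set of defining relators.

\begin{proposition}\label{prop:alg}
The conclusions of Theorem~\ref{A} hold for every finitely presented logspace sofic group with polynomial Dehn function.
\end{proposition}

\begin{proof}
There are finitely many defining relators, so $D(w)=\poly(|w|)$ for trivial $w$. Choose $N=\poly(n)$ so large that every word $w$ of length at most $2n$ satisfies
\[
\mu_N(w)\le\tfrac1{3n}\ \text{ if }w=1,\qquad \mu_N(w)\ge1-\tfrac1{3n}\ \text{ if }w\ne1.
\]
A logspace machine computes $\mu_N(w)$ by running through all states. The one-pass algorithm picks a random state $x$, applies the input letters as they arrive, and compares the result with $x$.
\end{proof}

For words $u,v$ of length at most $n$, the test $x\cdot u=x\cdot v$ thus decides $u=v$ with error at most $1/(3n)$. This is a randomized distinguisher in the sense of \cite{LLTX}.

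It remains to show that all groups in $\cC$ are logspace sofic. The next two lemmas adapt known techniques \cite{LZ,Simon,Waack,LLTX} to Definition~\ref{def:sofic}.

\begin{lemma}\label{lem:basic}
Finitely generated linear groups are logspace sofic, with exact machines. Being logspace sofic does not depend on the generating alphabet. It passes to finitely generated subgroups, finite direct products and finite extensions.
\end{lemma}

\begin{proof}
A finitely generated field is a finite extension of a field $k(t_1,\dots,t_r)$, where $k$ is its prime field. So we may assume $G\le\GL_d(k(t_1,\dots,t_r))$. Let $f$ be a common denominator of the matrices of all letters, where polynomials have coefficients in $\mathbb Z$ or in $k=\mathbb F_p$.

Put $Q=N^c$ for a large constant $c$. In characteristic $0$, let $q$ range over the primes in $[Q,2Q]$. In characteristic $p$, let $q$ be the least power of $p$ with $q\ge Q$. The states are the triples $(q,\alpha,B)$ with $\alpha\in\mathbb F_q^r$, $f(\alpha)\ne0$ and $B\in\GL_d(\mathbb F_q)$. A letter multiplies $B$ by its matrix evaluated at $\alpha$. This is an action of $G$.

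Let $w\ne1$ and $|w|\le N$. Some entry $E$ of $f^{|w|}(w-I)$ is a non-zero polynomial of degree $O(N)$. In characteristic $0$ its coefficients are bounded by $2^{O(N)}$, so it vanishes identically modulo only $O(N)$ of the $\Omega(Q/\log Q)$ primes. For all other $q$, it vanishes on a fraction $O(N/Q)$ of the points $\alpha$. The number of states with a given $q$ varies only by a bounded factor. Since $w$ moves $(q,\alpha,B)$ whenever $E(\alpha)\ne0$, we obtain (S1).

For a subgroup or another alphabet, substitute words of length at most $\ell$ for the new letters and use $X_{\ell N}$. For a direct product, use the product of the state sets. For a finite extension $G$ of $H$, we may assume that $H$ is normal. Fix a transversal and write $\rho s=h(\rho,s)\rho'$. Choose the words $h(\rho,s)$ of length at most $\ell$ so that $h(\rho',\ov s)=\ov{h(\rho,s)}$. Let $s$ send $(x,\rho)$ to $(x\cdot h(\rho,s),\rho')$, where $x\in X_{\ell N}$. A word outside $H$ moves every $\rho$. A word $w$ in $H$ acts on $x$ by a word for $\rho w\rho^{-1}$ of length at most $\ell|w|$. This gives (S1) and (S2).
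\end{proof}

\begin{lemma}\label{lem:free}
If $G_1$ and $G_2$ are logspace sofic, then so is $G_1\ast G_2$.
\end{lemma}

\begin{proof}
Put $M=4N^3$, and let $X^1,X^2$ be the machines of the factors with parameter $M$. Number the pairs $(x_1,x_2)\in X^1\times X^2$ injectively by integers $j=\poly(N)$. Give such a pair the \emph{label} $\ell(x_1,x_2)=b^j\,a\,b^{-j}$ in $F_2=\langle a,b\rangle$. The labels are a basis of a free subgroup. Let $Z$ be the machine of $F_2$ with a parameter $M'=\poly(N)$ that is at least $2N$ times the maximal length of a label. On $X^1\times X^2\times Z$ define
\[
\kappa(x_1,x_2,z)=(x_1,x_2,z\cdot\ell(x_1,x_2)).
\]
Letters of $G_1$ act on $x_1$. A letter of $G_2$ acts by applying $\kappa$, then acting on $x_2$, and then applying $\kappa^{-1}$. Relators of either factor move the same fraction of states as in that factor's machine, so (S2) holds.

Let $w\ne1$ and $|w|\le N$. Let $w_i$ be obtained from $w$ by deleting the letters not in $G_i$. Call $(x_1,x_2)$ \emph{faithful} if, for $i=1,2$, prefixes of $w_i$ that differ in $G_i$ send $x_i$ to different states. By (S1), this fails with probability at most $2N^2/M=1/(2N)$. Suppose that $(x_1,x_2)$ is faithful and fixed by $w$. Then $w_1=1$ and $w_2=1$.

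The edges of the Bass-Serre tree are the elements $g\in G_1\ast G_2$, with $g$ joining $gG_1$ to $gG_2$. The word $w$ traces a path from $G_1$ to $wG_1$: a letter $s$ of $G_2$ that follows the prefix $p$ crosses the edge $p$ and then, in the opposite direction, the edge $ps$. The word applied to $z$ is the product of the labels read at these crossings, with exponents given by the directions.

By faithfulness, crossings with equal labels cross edges with the same image in $G_1\times G_2$. If two such edges share a vertex, they coincide. So each free cancellation of labels removes a backtrack from the path. If the product of the labels were trivial, the path would be closed. Then $w\in G_1$, and so $w=w_1=1$, a contradiction. Hence the product is non-trivial, and it fixes $z$ with probability at most $1/M'\le1/(2N)$. This proves (S1).
\end{proof}

\subsection{Local coordinates}

Let $H$ be logspace sofic with machines $X_M$, and let $C\le H$ be finitely generated and virtually nilpotent. For $c\in C$, let $[c]$ be its normal form, rewritten over the generators of $H$ by a fixed substitution. We identify the states in $X_M$ with distinct non-negative integers. Let $p=\poly(M)$ be the least prime exceeding $M$ and all of these integers. Put
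\[
\widetilde X_M=X_M\times\mathbb F_p\times\mathbb F_p,
\]
where letters act on the first component only.

The next lemma covers most of $\widetilde X_M$ by disjoint copies of a tile $T_R$. The function $\theta$ gives the position of a state within its copy. To break symmetry, we select a point of minimal hash value, as in min-wise hashing \cite{BCFM}.

\begin{lemma}\label{lem:coord}
The following holds for every sufficiently large constant $k$. Let $R\ge2$, $T=T_R$ and $M=R^k$. There is a function $\theta\colon\widetilde X_M\to T$, computable in space $O(\log R)$, with the properties below. For $t\in T$, put
\[
x\at t=x\cdot[\theta(x)^{-1}t],
\]
and call $x$ \emph{good} if $\theta(x\at t)=t$ and $x\at t\at{t'}=x\at{t'}$ for all $t,t'\in T$. Then:
\begin{enumerate}
\item $\Pr[x\text{ is not good}]\le1/R$;
\item $\Pr[x\text{ is good and }\theta(x)s\notin T]\le1/R$ for each $s\in\Sigma_C$.
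\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, bounds written $\poly(R)$ do not depend on $k$. Since $C$ has polynomial Dehn function, (S2) has the following consequence:
\begin{itemize}
\item[$(*)$] a trivial word of length $\poly(R)$ in the generators of $C$ moves at most a fraction $\poly(R)/M$ of the states.
\end{itemize}
Put $\eta=(8R|T|^2)^{-2}$. By Lemma~\ref{lem:tile}, there is $S=\poly(R)$ such that $F=T_S$ satisfies
\[
|F\mathbin{\triangle}Fc^{-1}|\le\eta|F|\qquad\text{for all }c\in T^{-1}T.
\]
For $x=(\xi,\alpha,\beta)\in\widetilde X_M$ and $g\in C$, define
\[
h_x(g)=\big(\alpha\,(\xi\cdot[g^{-1}])+\beta\big)\bmod p .
\]
Let $\sigma(x)$ be the first $f\in F$ that minimizes $h_x(f)$, and put $\theta(x)=\sigma(x)\bmod T$. Both are computable in space $O(\log R)$. We claim that, for each $c\in T^{-1}T$,
\begin{equation}\label{equiv}
\Pr\big[\sigma(x\cdot[c])\ne\sigma(x)c\big]\le4\sqrt\eta+\poly(R)/M .
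\end{equation}

Put $U=F\cup Fc^{-1}$ and $I=F\cap Fc^{-1}$. By (S1) and $(*)$, all but a fraction $\poly(R)/M$ of the $\xi$ have two properties:
\begin{itemize}
\item the states $\xi\cdot[g^{-1}]$ for $g\in U$ are pairwise distinct;
\item $\xi\cdot[c][f^{-1}]=\xi\cdot[(fc^{-1})^{-1}]$ for all $f\in F$.
\end{itemize}
Fix such a $\xi$. By the second property, $h_{x\cdot[c]}(f)=h_x(fc^{-1})$ for $f\in F$. Hence, if $h_x$ has a unique minimum on $U$, attained at some $g\in I$, then $\sigma(x)=g$ and $\sigma(x\cdot[c])=gc$.

By the first property, the values $h_x(g)$ for $g\in U$ are uniform and pairwise independent as $(\alpha,\beta)$ varies. Two of them coincide with probability at most $|U|^2/p\le\poly(R)/M$. If $U=I$, this proves \eqref{equiv}. Otherwise $\eta|F|\ge1$. Put $m=\lceil p/(\sqrt\eta\,|F|)\rceil$. Then $m\le p$ and, since $p\ge|F|$ for large $k$,
\[
\frac1{\sqrt\eta\,|F|}\le\frac mp\le\frac2{\sqrt\eta\,|F|}.
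\]
As $|I|\ge|F|/2$, the number of $g\in I$ with $h_x(g)<m$ has expectation at least $1/(2\sqrt\eta)$. Its variance is at most its expectation. By Chebyshev's inequality, it is zero with probability at most $2\sqrt\eta$. As $|U\setminus I|\le\eta|F|$, some $g\in U\setminus I$ has $h_x(g)<m$ with probability at most $2\sqrt\eta$. Outside these two events, the minimum lies in $I$. This proves \eqref{equiv}.

Suppose now that $\sigma(x\cdot[c])=\sigma(x)c$ for all $c\in T^{-1}T$. Write $\sigma(x)=\lambda\,\theta(x)$ with $\lambda\in\Lambda_R$. Then $\sigma(x\at t)=\lambda t$, so $\theta(x\at t)=t$ for all $t\in T$. Thus $x$ is good if, in addition,
\[
x\cdot[t_0^{-1}t][t^{-1}t']=x\cdot[t_0^{-1}t']\qquad\text{for all }t_0,t,t'\in T .
\]
By \eqref{equiv} and $(*)$, the total probability of failure is at most $4\sqrt\eta\,|T|^2+\poly(R)/M$. The first term equals $1/(2R)$, and the second is at most $1/(2R)$ for large $k$. This proves (1).

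For $t,t'\in T$, the permutation $x\mapsto x\cdot[t^{-1}t']$ maps the good states in $\theta^{-1}(t)$ into $\theta^{-1}(t')$. The $|T|$ sets $\theta^{-1}(t')$ are disjoint, so $\Pr[x\text{ is good and }\theta(x)=t]\le1/|T|$. Now (2) follows from Lemma~\ref{lem:tile}(2).
\end{proof}

\subsection{Reduction to the free product}

Let $\cG$ be as in Section~\ref{sec:gog}, without loops. Assume that each $G_a$ has a logspace sofic quotient $H_a$ such that $G_a\to H_a$ is injective on the adjacent edge groups. We take the machines of $H_a$ over the alphabet $\Sigma_a$.

We construct machines over $\Delta$ with output. For a state $\bx$ and a letter $s$, the output is a word $o(\bx,s)$ over $\Delta$. We require $o(\bx\cdot s,\ov s)=\ov{o(\bx,s)}$, and we extend outputs to words by
\[
o(\bx,su)=o(\bx,s)\,o(\bx\cdot s,u).
\]

\begin{proposition}\label{prop:cut}
There is a family of machines $\bX_N$ over $\Delta$ whose outputs $o(\bx,s)$ have length $\poly(N)$, are computable in space $O(\log N)$, and satisfy the following.
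\begin{enumerate}
\item For all $\bx$ and $w$, we have $o(\bx,w)=w$ in $F(\cG)$.
\item For a word $u$ over $\Sigma_a$, the output $o(\bx,u)$ is the word $u$ itself. Moreover, $u$ moves the same fraction of states as in a machine of $H_a$ with parameter at least $N$.
\item For each edge relator $r$, all but a fraction $1/N$ of the states satisfy $\bx\cdot r=\bx$ and $o(\bx,r)=1$ in $P$. More precisely, for these states $o(\bx,r)$ is freely equal to a product of $\poly(N)$ conjugates of words from a fixed finite set of vertex relators.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=4N$ and $M=R^k$, where $k$ is large enough for Lemma~\ref{lem:coord} to apply to every pair $G_y\le H_{\iota(y)}$. Let $\widetilde X^a$ be the set $\widetilde X_M$ for $H_a$, and put $\bX_N=\prod_a\widetilde X^a$. A letter of $\Sigma_a$ acts on the component $x_a$ and outputs itself. This gives (2).

Let $y$ be a positive edge from $a$ to $b$, where $a\ne b$. Let $T=T_R\subseteq G_y$. Lemma~\ref{lem:coord} gives functions $\theta_y\colon\widetilde X^a\to T$ and $\theta_{\ov y}\colon\widetilde X^b\to T$ with values in the \emph{same} tile. We use the notation $x\at t$ and the word ``good'' with respect to these two functions. Define $\psi$ by exchanging the positions of the two components:
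\[
\psi(x_a,x_b)=\big(x_a\at{t'},\,x_b\at t\big),\qquad\text{where }t=\theta_y(x_a),\ t'=\theta_{\ov y}(x_b).
\]
All other components remain unchanged. Put $\varphi(\bx)=\psi(\bx)$ if $\psi^2(\bx)=\bx$, and $\varphi(\bx)=\bx$ otherwise. Then $\varphi$ is an involution. We always have $x\at{\theta(x)}=x$. So if $x_a$ and $x_b$ are good, then $\psi^2(\bx)=\bx$ and hence $\varphi(\bx)=\psi(\bx)$.

Let both $y$ and $\ov y$ act by $\varphi$, and define
\[
o(\bx,y)=(t^{-1})^y\;y\;t^{\ov y}\quad\text{with }t=\theta_y(x_a),\qquad
o(\bx,\ov y)=\ov{o(\varphi(\bx),y)} .
\]
In $F(\cG)$ we have $y\,t^{\ov y}=t^y\,y$ for every $t\in G_y$. This gives (1).

For (3), let $s\in\Sigma_{G_y}$, and put $t=\theta_y(x_a)$ and $t'=\theta_{\ov y}(x_b)$. Assume that $x_a$, $x_b$ and $x_a\cdot s^y$ are good and that $ts\in T$. By Lemma~\ref{lem:coord}, this fails with probability at most $4/R=1/N$. By definition $x_a\cdot s^y=x_a\at{ts}$, and this state has position $ts$. Similarly, $x_b\at t\cdot s^{\ov y}=x_b\at t\at{ts}$. Therefore
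\begin{align*}
(x_a,x_b)\cdot s^y y&=\big(x_a\at{ts}\at{t'},\,x_b\at{ts}\big)=\big(x_a\at{t'},\,x_b\at{ts}\big),\\
(x_a,x_b)\cdot y\,s^{\ov y}&=\big(x_a\at{t'},\,x_b\at t\at{ts}\big)=\big(x_a\at{t'},\,x_b\at{ts}\big).
\end{align*}
So the edge relator fixes $\bx$. The two outputs are
\[
s^y\,\big((ts)^{-1}\big)^y\;y\;(ts)^{\ov y}\qquad\text{and}\qquad(t^{-1})^y\;y\;t^{\ov y}\,s^{\ov y}.
\]
The parts before $y$ are equal in $G_a$, and the parts after $y$ are equal in $G_b$. Hence the outputs are equal in $P$. Both equalities are images of relations of length $\poly(N)$ in $G_y$. Since $G_y$ is finitely presented with polynomial Dehn function, the last assertion follows.
\end{proof}

\begin{theorem}\label{thm:closure}
Let $\cG$ be a finite graph of logspace sofic groups with finitely generated virtually nilpotent edge groups. Then $\pi_1(\cG)$ is logspace sofic.
\end{theorem}

\begin{proof}
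By Lemma~\ref{lem:basic}, we may remove loops, and it suffices to treat $F(\cG)$. Apply Proposition~\ref{prop:cut} with $H_a=G_a$. By Lemmas~\ref{lem:basic} and~\ref{lem:free}, the group $P$ is logspace sofic. Let $Z$ be its machine with parameter $N^c$, for a large constant $c$. On $\bX_N\times Z$ define
\[
(\bx,z)\cdot s=\big(\bx\cdot s,\ z\cdot o(\bx,s)\big).
\]
The word applied to $z$ does not depend on $z$.

Let $w\ne1$ in $F(\cG)$ and $|w|\le N$. By Proposition~\ref{prop:cut}(1), the word $o(\bx,w)$ is non-trivial in $F(\cG)$, hence in $P$, for \emph{every} $\bx$. Its length is at most $N^c$. So it fixes $z$ with probability at most $N^{-c}$, which proves (S1).

Vertex relators satisfy (S2) by Proposition~\ref{prop:cut}(2). By Proposition~\ref{prop:cut}(3) and subadditivity, an edge relator moves at most a fraction $1/N+\poly(N)/N^c$ of the states. This is at most $2/N$ for large $c$. The two kinds of relators define $F(\cG)$, so (S2) holds.
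\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:closure}, every group in $\cC$ is logspace sofic. Now apply Proposition~\ref{prop:alg}.
\end{proof}

\begin{corollary}\label{cor:cut}
In Proposition~\ref{prop:cut}, suppose that the $H_a$ are linear and that their machines are exact. If $w=1$ in $F(\cG)$ and $w$ has edge area less than $N$, then $o(\bx,w)=1$ in $P$ for some $\bx\in\bX_N$.
\end{corollary}

\begin{proof}
Let $\varepsilon(w)$ be the fraction of states for which $\bx\cdot w\ne\bx$ or $o(\bx,w)\ne1$ in $P$. The rule $(\bx,g)\cdot s=(\bx\cdot s,\,g\,o(\bx,s))$ defines an action of the free group over $\Delta$ on $\bX_N\times P$, and $\varepsilon(w)$ is the fraction of fibres $\{\bx\}\times P$ not fixed pointwise by $w$. So $\varepsilon$ is subadditive and invariant under conjugation and inversion. It vanishes on vertex relators by exactness, and it is at most $1/N$ on edge relators. Hence $\varepsilon(w)<1$.
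\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Remove loops, and let $H_a$ be the image of the given representation of $G_a$. Choose $N=\poly(n)$ larger than the edge area of every trivial input of length $n$. By Corollary~\ref{cor:cut} and Proposition~\ref{prop:cut}(1), such an input $w$ is trivial in $F(\cG)$ if and only if $o(\bx,w)=1$ in $P$ for some $\bx\in\bX_N$. We try all states. Each test is possible in \Log, since $P$ is a free product of groups with word problem in \Log. The last assertion of the theorem is Lemma~\ref{lem:dist}.
\end{proof}

\subsection{Cyclic edge groups}\label{sec:cyc}

In Theorem~\ref{C}(1), the edge groups may be exponentially distorted. We deal with this by absorbing the distortion into GBS vertex groups. We use relative hyperbolicity in the sense of \cite{Osin06}: a group is hyperbolic relative to $B_1,\dots,B_m$ if it has a finite presentation relative to these subgroups with linear relative Dehn function. The latter then holds for every finite relative presentation.

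\begin{lemma}\label{lem:regroup}
Let $G$ be as in Theorem~\ref{C}(1). Then $G\cong\pi_1(\cG)$ for a graph of groups $\cG$ without loops and with infinite cyclic edge groups, such that:
\begin{enumerate}
\item the vertex groups are the original hyperbolic groups and GBS groups $B_1,\dots,B_m$;
\item $F(\cG)$ is torsion-free and hyperbolic relative to $B_1,\dots,B_m$;
\item $\cG$ satisfies the hypotheses of Theorem~\ref{B}, with linear relative Dehn function.
\end{enumerate}
In particular, $F(\cG)$ and $G$ have word problem in \Log.
\end{lemma}

\begin{proof}
In a torsion-free hyperbolic group, each non-trivial element lies in a unique maximal cyclic subgroup. Conjugating the edge embeddings does not change $G$. So we may assume that, for each original vertex group $H$, the adjacent edge groups lie in pairwise non-conjugate maximal cyclic subgroups $K_1,\dots,K_r$ of $H$. These form a malnormal family, and $H$ is hyperbolic relative to them \cite[Theorem~7.11]{Bowditch}.

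For each $K_i$, add a vertex with group $K_i$ and join it to $H$ by a new edge with group $K_i$. Reattach to this vertex the old edges whose groups lie in $K_i$. The fundamental group is unchanged. The old edges and the new vertices now form graphs of infinite cyclic groups. Collapse each component to one vertex. This gives $\cG$ and proves (1).

The free product of the vertex groups of $\cG$ is hyperbolic relative to all the $K_i$ and all the $B_j$. We obtain $F(\cG)$ from it by a sequence of HNN extensions, each of which conjugates one $K_i$ into some $B_j$. Every $K_i$ is used once. Such an HNN extension of a relatively hyperbolic group is hyperbolic relative to the remaining peripheral subgroups \cite{Dahmani,OsinHNN}. HNN extensions of torsion-free groups are torsion-free. This proves (2).

Finite presentations of the hyperbolic vertex groups, together with the edge relators, form a finite presentation of $F(\cG)$ relative to the $B_j$. Hence the edge area is linear. Each $B_j$ has word problem in \Log\ by \cite{Weiss}. It also maps to the affine group of $\mathbb Q$, injectively on its cyclic vertex groups. To see this, send the vertex generators to non-zero translations that satisfy the relations along a spanning tree, and send each remaining stable letter to the dilation required by its relation. The other vertex groups are linear. This proves (3).
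\end{proof}

\section{The Conjugacy Problem}\label{sec:cp}

For conjugate geodesic words, the search for short conjugators between cyclic permutations is a standard method; see Antol\'in and Sale \cite{AS}. Our input words need not be geodesic. It turns out that conjugators of logarithmic length still suffice, and there are only polynomially many of these.

\subsection{Conjugacy and Relatively Hyperbolic Groups}

Let $G$ be finitely generated, torsion-free and hyperbolic relative to $B_1,\dots,B_m$, where $m\ge0$. Let $d$ be the word metric. Let $\hat d\le d$ be the metric of the relative Cayley graph, in which all elements of the $B_j$ are added as generators. An element is \emph{parabolic} if it is conjugate into some $B_j$. We use the following results of Osin, which hold for suitable constants $\nu,\gamma,K>0$.

\begin{itemize}
\item[(O1)] In a triangle of relative geodesics, each vertex on one side is within $d$-distance $\nu$ of a vertex on one of the other sides \cite[Theorem~3.26]{Osin06}.
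\item[(O2)] If $u\ne1$ is not parabolic, then $\hat d(1,u^k)\ge\gamma|k|$ for all $k$ \cite[Theorem~4.25]{Osin06}.
\item[(O3)] Suppose that one side of a quadrilateral of relative geodesics is a single edge with label $b\in B_j$, and that no other edge of the quadrilateral has both endpoints in the same coset of $B_j$ as this edge. Then $|b|\le K$ \cite[Proposition~3.2]{Osin07}.
\item[(O4)] If $B_i\cap gB_jg^{-1}\ne1$, then $i=j$ and $g\in B_j$ \cite[Proposition~2.36]{Osin06}. The $B_j$ are finitely generated and undistorted \cite[Proposition~2.29, Lemma~5.4]{Osin06}.
\end{itemize}

By repeatedly halving a path, we get the following from (O1).
\begin{itemize}
\item[(O5)] Consider a path of length $\ell\ge1$ in the ordinary Cayley graph. Every vertex of a relative geodesic with the same endpoints is within $d$-distance $\nu\lceil\log_2\ell\rceil$ of this path.
\end{itemize}

\begin{lemma}\label{lem:conj}
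Let $u,v$ be words of length at most $n$, where $n\ge2$, and let $u\ne1$ in $G$.
\begin{enumerate}
\item If $u$ is not parabolic and is conjugate to $v$, then there are prefixes $p$ of $u$ and $q$ of $v$ and a word $r$ of length $O(\log n)$ such that $(pr)^{-1}u(pr)=q^{-1}vq$.
\item If $u$ is parabolic, then there are a prefix $p$ of $u$ and a word $r$ of length $O(\log n)$ such that $(pr)^{-1}u(pr)$ lies in some $B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k\ge1$, and let $\pi$ be the path from $1$ labelled by $u^k$. We first show that all vertices of a relative geodesic from $1$ to $u^k$ lie within $d$-distance $O(\log n)$ of $\pi$, uniformly in $k$. Let $D$ be the maximal distance, attained at the vertex $g$. Let $g_-$ and $g_+$ be the vertices of the geodesic $2D$ steps before and after $g$, or its endpoints if there are no such vertices. Join $g_\pm$ to nearest vertices $h_\pm$ of $\pi$ by shortest ordinary paths.

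We have $\hat d(h_-,h_+)\le6D$. By (O2), the part of $\pi$ between $h_-$ and $h_+$ has length at most $n((6D+2n)/\gamma+1)$. Together with the two connecting paths, it forms a path from $g_-$ to $g_+$ that stays at $d$-distance at least $D$ from $g$. So (O5) gives $D=O(\log(n+D))$, and hence $D=O(\log n)$. The same argument applies to $v$.

Let $zuz^{-1}=v$. Consider a quadrilateral of relative geodesics with corners $1$, $z$, $zu^k=v^kz$ and $v^k$. For large $k$, (O2) shows that a middle vertex of the side from $1$ to $v^k$ is far from the two sides of relative length $\hat d(1,z)$. By (O1), it is within $d$-distance $2\nu$ of the side from $z$ to $zu^k$. By the first step, there are integers $i,j$, prefixes $p,q$ and a word $r$ of length $O(\log n)$ with $zu^ipr=v^jq$. The assertion follows.

(2) Let $u$ stabilize the coset $zB_j$. If $1\in zB_j$, there is nothing to prove. Otherwise, let $\alpha$ be a shortest relative path from $1$ to $zB_j$, and let $g$ be its endpoint. Since $u$ has infinite order, there is $k\ge1$, bounded by a constant, with $|g^{-1}u^kg|>K$.

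Form a quadrilateral from $\alpha$, the edge from $g$ to $u^kg$, the path $u^k\alpha$, and a relative geodesic $\beta$ from $1$ to $u^k$. The paths $\alpha$ and $u^k\alpha$ meet $zB_j$ only in their last vertices. So (O3) shows that $\beta$ has a vertex in $zB_j$. By (O5), we have $u^ipr\in zB_j$ for some $i$, some prefix $p$ and some $r$ of length $O(\log n)$. As $u$ stabilizes this coset, $pr\in zB_j$.
\end{proof}

\begin{proposition}\label{prop:conj}
Assume that the word problem of $G$ and the conjugacy problems of the $B_j$ are in \Log. Assume also that, for each $j$, a logspace algorithm decides whether a word represents an element of $B_j$ and, if so, rewrites it over the generators of $B_j$. Then the conjugacy problem of $G$ is in \Log.
\end{proposition}

\begin{proof}
If one of the input words $u,v$ is trivial, we use the word problem. Otherwise, we run through all prefixes $p$ of $u$ and $q$ of $v$ and all words $r,r'$ of the length allowed in Lemma~\ref{lem:conj}. This needs $O(\log n)$ bits. We accept if $(pr)^{-1}u(pr)=q^{-1}vq$. We also accept if $(pr)^{-1}u(pr)$ and $(qr')^{-1}v(qr')$ lie in the same $B_j$ and are conjugate there. Clearly, only conjugate pairs are accepted. All conjugate pairs are accepted by Lemma~\ref{lem:conj} and (O4).
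\end{proof}

\subsection{Conjugacy in graphs of hyperbolic groups}

The rewriting required in Proposition~\ref{prop:conj} comes from the machines of Section~\ref{sec:wp}.

\begin{proof}[Proof of Theorem~\ref{C}]
Part (2) follows from Theorem~\ref{A} and Proposition~\ref{prop:conj} with $m=0$, since hyperbolic groups have linear Dehn function.

For part (1), take $\cG$ from Lemma~\ref{lem:regroup}, which already settles the word problem. Since $G$ is a retract of $F(\cG)$, it suffices to solve conjugacy in $F(\cG)$. The $B_j$ have conjugacy problem in \Log\ by \cite{Weiss}. So it remains to provide the rewriting algorithm for Proposition~\ref{prop:conj}.

Suppose that a word $u$ of length $n$ represents an element of $B_j$. By (O4), this element is represented by a word $b$ of length $O(n)$ over the generators of $B_j$. Thus $u\ov b$ has edge area less than some $N=O(n)$. By Corollary~\ref{cor:cut} and Proposition~\ref{prop:cut}(2), there is a state $\bx\in\bX_N$ with
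\[
o(\bx,u)\,\ov b=o(\bx,u\ov b)=1\quad\text{in }P.
\]
Now $B_j$ is a free factor of $P$. Hence, deleting from $o(\bx,u)$ all letters that are not generators of $B_j$ leaves a word equal to $b$ in $B_j$.

The algorithm computes this word for every $\bx\in\bX_N$ and compares it with $u$, using the word problem of $F(\cG)$. It outputs the first word that equals $u$. If there is none, then $u\notin B_j$. All steps run in logarithmic space.
\end{proof}

\end{document}
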